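\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{OpenProblem}[theorem]{Open Problem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{\Large On the Number of Local Minima of Vector Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
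\maketitle

\begin{abstract}
We study the number of local minima of the Sherrington--Kirkpatrick Hamiltonian with $n$ unit spins in $\R^m$, where $m\ge2$ is fixed. The cases $m=2,3$ are the XY and Heisenberg spin glasses. Bray and Moore predicted in 1981 that this number grows like $e^{n\Sigma_m}$ for an explicit constant $\Sigma_m>0$. Their argument is a non-rigorous computation at a rotation invariant saddle point.

We prove that for every $m\ge2$, with high probability (w.h.p.), there are at least $e^{n(\Sigma_m-o(1))}$ local minima. We also prove that $\Sigma_m$ is the exact exponent of the typical number of balanced local minima, those whose spins have an asymptotically isotropic second moment matrix. The lower bound is obtained by the second moment method. We show that only pairs of minima whose overlap matrix is a multiple of the identity need to be considered, and we solve the resulting optimization problem for all $m$ without numerical computation.

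As a consequence, for every fixed rank the Burer--Monteiro relaxation of Max-Cut with Gaussian weights has exponentially many spurious local optima.
\end{abstract}

\section{Introduction and Main Results}

\subsection{Context and previous results}
Fix $m\ge2$, put $k=m-1$, and let $\Sp$ be the unit sphere of $\R^m$. A configuration $\sigma\in\Sp^n$ is viewed as an $n\times m$ matrix with rows $\sigma_i$. The vector Sherrington--Kirkpatrick model is defined by
\[
H_J(\sigma)=-\frac12\sum_{i,j}J_{ij}\,\sigma_i\cdot\sigma_j=-\frac12\tr(\sigma^TJ\sigma).
\]
Here $J$ is symmetric, and its entries on and above the diagonal are independent centered Gaussians with $\E J_{ij}^2=m(1+\delta_{ij})/n$. Neither the diagonal nor the scale of $J$ affects the local minima. Since $H_J(\sigma O)=H_J(\sigma)$ for $O\in O(m)$, we always count orbits of $O(m)$.

Bray and Moore~\cite{BM81} predicted that $H_J$ has exponentially many local minima, and computed the exponent. Their calculation is reproduced and extended to random fields by Sharma, Yeo and Moore~\cite[Section IV.A]{SYM}. The free energy of vector models is known rigorously~\cite{Pan}. However, we know of no proof, for any $m\ge2$, that the number of local minima is exponentially large, either typically or on average.

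More is known for related models. For Ising spins, the exponent $0.1992..$ of the mean number of local optima was predicted in~\cite{BM80,TE} and established in~\cite{ADLO}. Recent extensions are in~\cite{MW}. Gamarnik and Li~\cite{GL} computed the first two moments of the number of locally optimal cuts of a sparse random graph, and local optima with a prescribed stability margin were treated in~\cite{DGZ,MSS}. In these three works the second moment is analyzed with computer assistance. For pure spherical models the first moment was found in~\cite{ABC} and the second in~\cite{Sub}. First moments for critical points of TAP free energies are studied in~\cite{FMM,Bou}.

The same question arises in optimization. Minimizing $H_J$ is the rank $m$ Burer--Monteiro form of the semidefinite relaxation of Max-Cut. For generic costs it has no spurious local optima once $m(m+1)/2>n$~\cite{BVB}. For fixed $m$, all local optima have relative error $O(1/m)$~\cite{MMMO}. These results do not say how many local optima a random instance has at fixed rank.

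\subsection{Our contribution}
We first define the exponent. Let $\chi$ be the length of a standard Gaussian vector in $\R^m$, and set
\begin{equation}\label{eq:Sigma}
\psi(t)=\log\E\exp\Big(t\Big(\chi-\frac{m-1}{\chi}\Big)\Big)-t^2,\qquad \Sigma_m=\max_{t\ge0}\psi(t).
\end{equation}

\begin{lemma}\label{lem:tstar}
The maximum in \eqref{eq:Sigma} is attained at a unique point $t_*$. Moreover $t_*>0$ and $\Sigma_m>0$.
\end{lemma}

The proof is in Section~\ref{sec:prelim}. Formula \eqref{eq:Sigma} is the prediction of Bray and Moore: it is \cite[(24)]{SYM} at zero field, with $t=\sqrt m\,\Delta$. Numerically $\Sigma_2\approx0.023$ and $\Sigma_3\approx0.0084$. These values are not used below.

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. Let
\[
Q(\sigma)=\frac mn\,\sigma^T\sigma,\qquad \dist(\sigma,\tau)=n^{-1/2}\min_{O\in O(m)}|\sigma-\tau O|.
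\]
Let $\cN_n$ be the number of orbits of local minima of $H_J$. Let $\cN_n(\eta)$ be the number of those which are \emph{$\eta$-balanced}, meaning that $\|Q(\sigma)-I\|\le\eta$.

\begin{theorem}\label{thm:main}
Let $m\ge2$ and $\epsilon>0$.
\begin{itemize}
\item[(a)] For every $\eta>0$, w.h.p.
\[
\cN_n\ge\cN_n(\eta)\ge e^{n(\Sigma_m-\epsilon)}.
\]
Moreover, there are $r,\kappa_0>0$ such that this bound holds even if we count only minima $\sigma$ with $H_J(\tau)\ge H_J(\sigma)+\kappa_0n$ whenever $\dist(\sigma,\tau)=r$.
\item[(b)] For all sufficiently small $\eta>0$, w.h.p. $\cN_n(\eta)\le e^{n(\Sigma_m+\epsilon)}$.
\end{itemize}
\end{theorem}

\begin{remark}
The saddle point of \cite{BM81} describes balanced minima, and for these the theorem gives matching bounds. We do not prove the upper bound (b) for unbalanced minima. See Open Problem~\ref{op:one}.
\end{remark}

The convex function $J\mapsto\max_\sigma\tr(J\sigma\sigma^T)$ is differentiable almost everywhere. Hence the optimal matrix $\sigma\sigma^T$, and with it the optimal orbit, is almost surely unique. This gives the following.

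\begin{coro}
For every fixed rank $m\ge2$, w.h.p. the Burer--Monteiro problem $\max\{\tr(J\sigma\sigma^T):\sigma\in\Sp^n\}$ has at least $e^{n(\Sigma_m-o(1))}$ orbits of local maxima which are not global maxima.
\end{coro}

The upper bound combines the Kac--Rice formula with Sanov's theorem, as in~\cite{FMM,MBB}. The lower bound meets two obstacles. First, the most numerous minima are marginally stable, so a small change of $J$ may destroy them. We therefore count a slightly smaller family of strictly stable minima. A second moment bound with a subexponential loss is then enough, because the loss can be absorbed by concentration of measure. This use of concentration goes back to Frieze~\cite{Fri}. It was applied to locally optimal cuts in~\cite{GL}, and robustness of stable local optima is exploited in~\cite{DGZ,MSS}.

Second, the overlap of two configurations is a matrix. We avoid optimizing over matrices by working in a planted model, where the relevant pairs are samples from a posterior distribution. After revealing a vanishing amount of rotation invariant side information, their overlap concentrates, and by symmetry it must be isotropic. Restricting a second moment to overlaps typical for the planted model is a known device, see for example~\cite{CEJKK}. So is overlap concentration under side information~\cite{Bar}. What remains is an inequality for an integral over $\R^m$ with three parameters. We prove it by showing that the integral has no critical point which breaks the rotation symmetry.

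Section~\ref{sec:prelim} collects preliminary results. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:lower} reduces the lower bound to an optimization problem, which is solved in Section~\ref{sec:opt}. Section~\ref{sec:open} lists open problems. Throughout, $h$ denotes differential entropy, $\KL$ denotes relative entropy, and $C$ denotes constants which do not depend on $n$.

\section{Preliminary results. Radial laws, the Kac--Rice formula and the spectrum of the Hessian}\label{sec:prelim}

\subsection{Radial laws}
Given a law $\nu$ on $(0,\infty)$, let $R\sim\nu$, and let $X=Rs$ with $s$ uniform on $\Sp$ and independent of $R$. We associate with $\nu$ the numbers
\[
\bar R=\E R,\quad w=\operatorname{Var}R,\quad g=k\E R^{-1},\quad S=k\E R^{-2},\quad \zeta=\tfrac12(\bar R+g),
\]
\begin{equation}\label{eq:Sigmanu}
\Sigma(\nu)=h(X)-\frac m2\log2\pi-\frac12\E R^2+\frac14(\bar R-g)^2 .
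\end{equation}
The first three terms of \eqref{eq:Sigmanu} add up to minus the relative entropy of $R$ with respect to $\chi$.

For $a\in\R$ and $t\ge0$ let $\nu_{a,t}$ have density proportional to $R^k\exp(-R^2/2+aR-kt/R)$. This law is strictly stochastically increasing in $a$ and in $t$. So $\bar R$ increases in both parameters, and $S$ decreases, strictly where it is finite. For $t>0$, integration by parts gives
\begin{equation}\label{eq:ibp}
\bar R-g=a+tS .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:tstar}]
By \eqref{eq:ibp}, $\psi'(t)=t(S(\nu_{t,t})-1)$. The function $S(\nu_{t,t})$ is strictly decreasing, and its limit at $0$ is $k/(k-1)\in(1,\infty]$. Finally, $\psi(0)=0$ and $\psi(t)\le t\E\chi-t^2/2\to-\infty$.
\end{proof}

Let $\nu_*=\nu_{t_*,t_*}$. For this law $S=1$ and $\bar R-g=2t_*$, so $\Sigma(\nu_*)=\Sigma_m$ and $\zeta=\bar R-t_*$. A second integration by parts gives $\E R^2=m+t_*(\bar R+g)$. Equivalently,
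\begin{equation}\label{eq:zeta}
\zeta_*^2=m-w_*-t_*^2,
\end{equation}
where stars denote values at $\nu_*$.

\begin{lemma}\label{lem:two}
Let $c_m=|\Sp|(2\pi)^{-m/2}$. For all $b\in\R$ and $t\ge0$,
\[
\log\Big(c_m\int_{-t}^\infty(u+t)^k\exp\Big(-\frac{u^2}2+bu-\frac{kt}{u+t}\Big)du\Big)-\frac{t^2}2\le\Sigma_m+\zeta_*b+\frac{b^2}2 .
\]
\end{lemma}

\begin{proof}
The left side equals $F(t,b)=\log\E e^{(t+b)\chi-kt/\chi}-bt-t^2$. By \eqref{eq:ibp}, $\partial_tF=t(S(\nu_{t+b,t})-1)$. So there is a unique maximizer $t=t(b)\ge0$. At this point $S\le1$, with equality if $t>0$. The function $\max_tF(t,b)$ equals $\Sigma_m$ at $b=0$, and its derivative is $\bar R(\nu_{t+b,t})-t$.

Let $b>0$. Monotonicity of $S$ forces $t\le t_*\le t+b$. Each $\nu_{a,t}$ is $1$-strongly log-concave, so $\partial_a\bar R=w\le1$. Therefore
\[
\bar R(\nu_{t+b,t})-t\le\bar R(\nu_{t+b,t_*})-t\le\bar R_*+(t+b-t_*)-t=\zeta_*+b .
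\]
For $b<0$ all these inequalities are reversed. Integration in $b$ completes the proof.
\end{proof}

\subsection{The Kac--Rice formula}
Give the space of symmetric $n\times n$ matrices the norm $\|A\|_*^2=\frac n{2m}\tr A^2$. The law $\G$ of $J$ is then the standard Gaussian measure. Let $\sigma$ have rank $m$. Let $U_\sigma$ be the orthogonal projection of $\R^n$ onto the complement of the column space of $\sigma$. Then $\Pi_\sigma J=J-U_\sigma JU_\sigma$ is the orthogonal projection onto $V_\sigma=\{A\sigma^T+\sigma A^T:A\in\R^{n\times m}\}$.

If $Y\in\R^{n\times m}$ and $\sigma^TY$ is symmetric, there is a unique $B=B(\sigma,Y)\in V_\sigma$ with $B\sigma=Y$. Writing $B$ in a basis adapted to the columns of $\sigma$ gives, with $Q=Q(\sigma)$,
\begin{equation}\label{eq:Bnorm}
\|B\|_*^2=\tr(Q^{-1}Y^TY)-\frac m{2n}\tr\big[(Q^{-1}\sigma^TY)^2\big].
\end{equation}
Conditionally on $J\sigma=Y$, the matrix $J$ is distributed as $B+U_\sigma J'U_\sigma$ with $J'\sim\G$.

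A configuration is a critical point of $H_J$ if and only if $J\sigma=\Lambda\sigma$ for some $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. In that case
\begin{equation}\label{eq:quad}
H_J(\tau)-H_J(\sigma)=\tfrac12\tr\big(\tau^T(\Lambda-J)\tau\big)\qquad\text{for all }\tau\in\Sp^n .
\end{equation}
The Hessian is the compression of $(\Lambda-J)\otimes I_m$ to the tangent space $T_\sigma=\bigoplus_i\sigma_i^\perp$. We denote by $\cH$ its restriction to the orthogonal complement of the orbit.

\begin{lemma}\label{lem:KR}
Let $F(\sigma,J)\ge0$ be measurable and $O(m)$-invariant, and suppose it vanishes unless $\|Q(\sigma)-I\|\le1/2$. Then
\[
\E\sum_{\text{\rm critical orbits}}F(\sigma,J)=\int_{\Sp^n\times\R^n}\mathfrak p(\sigma,\lambda)\,\E\big[F\,|\det\cH|\ \big|\ J\sigma=\Lambda\sigma\big]\,d\sigma\,d\lambda ,
\]
where, uniformly,
$\mathfrak p(\sigma,\lambda)=e^{O(\log n)}(2\pi)^{-nm/2}(\det Q)^{-n/2}\exp(-\frac12\|B(\sigma,\Lambda\sigma)\|_*^2)$.
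\end{lemma}

\begin{proof}
The matrix $(\Lambda-J)\sigma$ lies in $E_\sigma=\{Y:\sigma^TY\text{ is symmetric}\}$, which is the orthogonal complement of the orbit in $\R^{n\times m}$. The map $J\mapsto J\sigma$ is onto $E_\sigma$. So the solutions $(\sigma,\lambda,J)$ of $(\Lambda-J)\sigma=0$, modulo $O(m)$, form a manifold of the same dimension as the space of $J$. Apply the area formula to the projection onto $J$. Degenerate orbits are almost surely absent by Sard's theorem.

At a solution, the derivative of $(\Lambda-J)\sigma$ in $(\sigma,\lambda)$, transversally to the orbit, is a block triangular map on $E_\sigma$. Its diagonal blocks are $\cH$ and the identity. This gives the formula, with $\mathfrak p$ equal to the density of $J\sigma$ at $\Lambda\sigma$ divided by the volume of the orbit. That volume is $e^{O(\log n)}$. In an adapted basis, $J\sigma$ consists of $n-m$ independent $N(0,Q)$ rows and a bounded number of further coordinates with well conditioned covariance. This gives the expression for $\mathfrak p$.
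\end{proof}

\subsection{The spectrum of the Hessian}
Let $\mathcal A$ be the compression of $(\Lambda-J')\otimes I_m$ to $T_\sigma$. The conditioned matrix $J$ differs from $J'$ by a matrix of rank at most $2m$. So the eigenvalue counting functions of $\cH$ and $\mathcal A$ differ by $O(1)$.

For $s\in\Sp$ write $P_s=I-ss^T$. Inverses and determinants of matrices $P_sAP_s$ are taken on $s^\perp$. The next lemma is an instance of the matrix Dyson equation, see~\cite{HRS,AEKN}.

\begin{lemma}\label{lem:dyson}
Suppose that $\sum_i\lambda_i^2=O(n)$ and that the empirical measure of the pairs $(\sigma_i,\lambda_i)$ converges weakly to the law $\rho$ of a pair $(s,\lambda)$.
\begin{itemize}
\item[(i)] The spectral measure of $\mathcal A$ converges in probability to a law $\mu_\rho$. Its integral against a fixed Lipschitz function deviates from the limit by a fixed amount with probability $e^{-\Omega(n^2)}$.
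\item[(ii)] Suppose that $\mu_\rho$ is supported in $[\delta,\infty)$ with $\delta>0$. Then there is a symmetric $m\times m$ matrix $G$ such that $D=(P_s(\lambda-G)P_s)^{-1}$ satisfies
\[
0\prec D\preceq\delta^{-1}\text{ on }s^\perp\text{ a.s.},\qquad G=m\E D,\qquad m\E\tr[(AD)^2]\le\tr A^2\ \text{ for symmetric }A .
\]
Furthermore $k\int\log x\,d\mu_\rho=\mathcal D(G)$, where
\[
\mathcal D(\Gamma)=\E\log\det\big(P_s(\lambda-\Gamma)P_s\big)+\frac1{2m}\tr\Gamma^2 .
\]
If $\rho$ is rotation invariant, then $G$ is a multiple of the identity.
\end{itemize}
\end{lemma}

\begin{proof}
For $\operatorname{Im}z>0$ let $\mathcal G_{ij}$ be the $m\times m$ blocks of $(\mathcal A-z)^{-1}$, and let $G_n=\frac mn\sum_i\mathcal G_{ii}$. Gaussian integration by parts and the Poincar\'e inequality give $P_{\sigma_i}(\lambda_i-z-\E G_n)\E\mathcal G_{ii}=P_{\sigma_i}+o(1)$, uniformly in $i$. So every limit point of $\E G_n$ solves
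\[
G(z)=m\E D(z),\qquad D(z)=\big(P_s(\lambda-z-G(z))P_s\big)^{-1},\qquad \operatorname{Im}G(z)\succeq0 .
\]
For large $\operatorname{Im}z$ this fixed point map is a contraction. By analyticity the limit is therefore unique for all $z$, and it inherits the symmetries of $\rho$. The Stieltjes transform of $\mu_\rho$ is $\tr G(z)/(mk)$. Gaussian concentration and the bound $\E\tr\mathcal A^2=O(n)$ now give (i).

For each $(s,\lambda)$ we have $\operatorname{Im}D(z)\succeq0$ and $D(iy)\sim-P_s/(iy)$ as $y\to\infty$. So $D(z)$ is the Stieltjes transform of a positive matrix measure of total mass $P_s$. The average of the traces of these measures is $k\mu_\rho$. In case (ii) they are thus almost surely supported in $[\delta,\infty)$. Taking $z=0$ gives the first two claims.

Let $\mathcal SA=m\E[DAD]$. Differentiating the equation at $z=0$ gives $\mathcal SA_0=A_0-I$, where $A_0=I+G'(0)\succ0$. Since $\mathcal S$ preserves positivity, its spectral radius is less than $1$. It is self-adjoint, which gives the third claim.

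For the last formula, replace $\lambda$ by $\lambda+y$. As $G$ is a stationary point of $\mathcal D$, both sides have derivative $\tr G(-y)/m$ in $y$. Their difference tends to $0$ as $y\to\infty$.
\end{proof}

\section{Upper bound. The first moment method}\label{sec:upper}

Let $\rho$ be a law of $(s,\lambda)$ with $\E\lambda^2<\infty$ for which $\mu_\rho$ is supported in $[0,\infty)$. Define
\[
\Psi(\rho)=h(\rho)-\frac m2\log2\pi-\frac12\E\lambda^2+\frac m4\big|\E\lambda ss^T\big|^2+k\int\log x\,d\mu_\rho ,
\]
where the entropy is relative to surface measure times Lebesgue measure.

\begin{proposition}\label{prop:first}
If $\E ss^T=I/m$, then $\Psi(\rho)\le\Sigma_m$.
\end{proposition}

We first deduce Theorem~\ref{thm:main}(b). W.h.p. $\|J\|\le3\sqrt m$, and we count minima only on this event. Then $\sum_i\lambda_i^2\le9mn$ and $\|\cH\|=O(\sqrt n)$ at every critical point. So the empirical measure of $(\sigma_i,\lambda_i)$ lies in the weakly compact set $\mathcal K=\{\rho:\E\lambda^2\le9m\}$.

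Fix $\rho\in\mathcal K$ with $\E ss^T=I/m$. Apply Lemma~\ref{lem:KR} to the local minima whose empirical measure lies in a small neighborhood of $\rho$ in $\mathcal K$. The functional $\E\lambda ss^T$ is continuous on $\mathcal K$. By \eqref{eq:Bnorm} and Sanov's theorem, as the neighborhood shrinks, the exponent of $\int\mathfrak p$ is at most the sum of the first four terms of $\Psi(\rho)$.

If $\mu_\rho$ charges $(-\infty,0)$, then $\cH\succeq0$ has conditional probability $e^{-\Omega(n^2)}$, while $|\det\cH|\le e^{O(n)}$. Otherwise we bound $\log\det\cH$ by $O(\log n)$ plus the sum of $\log(x_++\delta)$ over the eigenvalues $x$ of $\mathcal A$. This sum is an $O(1)$-Lipschitz function of $J'$. Hence the conditional expectation in Lemma~\ref{lem:KR} has exponent at most $k\int\log(x+\delta)\,d\mu_\rho$, up to an error which vanishes as the neighborhood shrinks.

Take $\delta$ small. In both cases $\rho$ has a neighborhood which contributes at most $e^{n(\Sigma_m+\epsilon/2)}$ in expectation. By compactness, for small $\eta$ finitely many of these neighborhoods cover all $\eta$-balanced minima. Markov's inequality gives (b).

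\begin{proof}[Proof of Proposition~\ref{prop:first}]
By replacing $\lambda$ with $\lambda+\delta$ and letting $\delta\downarrow0$, we may assume that Lemma~\ref{lem:dyson}(ii) applies. Put $\ell=\E\lambda/2$ and $u=\lambda-\ell$. Let $A_0$ be the traceless part of $\E\lambda ss^T$, and put $b=b(s)=\frac m2s^TA_0s$. Then
\[
\E b=0,\qquad \E bu=\frac m2|A_0|^2,\qquad \E b^2\le\frac{m^2}4\E|A_0s|^2=\frac m4|A_0|^2 .
\]
Therefore
\begin{equation}\label{eq:up1}
-\frac12\E\lambda^2+\frac m4|\E\lambda ss^T|^2=-\frac12\E u^2-\frac{\ell^2}2+\frac m4|A_0|^2\le\E\Big[-\frac{u^2}2+bu-b^2\Big]-\frac{\ell^2}2 .
\end{equation}

Next let $A$ be the positive part of $\ell I-G$, and let $G_1=\ell I-A\preceq G$. Along the segment from $G$ to $G_1$ the matrices $D$ decrease. So the inequality $m\E\tr[(A'D)^2]\le\tr A'^2$ persists for all symmetric $A'$, and $\mathcal D$ is convex on this segment. It is stationary at $G$, whence $\mathcal D(G)\le\mathcal D(G_1)$.

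Let $D_1=(P_s(\lambda-G_1)P_s)^{-1}\preceq D$. Since $A\succeq0$ and $AG=AG_1$, we have $m\E\tr(AD_1)\le\tr(AG_1)$. Thus
\[
\frac{\tr G_1^2}{2m}-\frac{\ell^2}2=-\frac{\tr(AG_1)}m-\frac{\tr A^2}{2m}\le-\E\tr(AD_1)-\frac{\tr A^2}{2m}.
\]
Let $t_1,\dots,t_k\ge0$ be the eigenvalues of $P_sAP_s$ on $s^\perp$. They depend only on $s$, and $\E\sum_jt_j^2\le\E\tr(A^2P_s)=\frac km\tr A^2$. Since $P_s(\lambda-G_1)P_s=uP_s+P_sAP_s$, we obtain
\begin{equation}\label{eq:up2}
\mathcal D(G)-\frac{\ell^2}2\le\frac1k\sum_{j=1}^k\E\Big[k\log(u+t_j)-\frac{kt_j}{u+t_j}-\frac{t_j^2}2\Big].
\end{equation}

Finally, $h(\rho)\le\log|\Sp|+h(u\mid s)$. Add \eqref{eq:up1} and \eqref{eq:up2}. For each $s$ and $j$ apply the Gibbs variational principle in $u$, followed by Lemma~\ref{lem:two}. This gives $\Psi(\rho)\le\Sigma_m+\zeta_*\E b-\frac12\E b^2\le\Sigma_m$.
\end{proof}

\section{Lower bound. The second moment method}\label{sec:lower}

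We begin by stating the optimization problem to which the second moment will be reduced. Given $\nu$, consider couplings $(X,X')=(Rs,R's')$ of two copies of $X$. Write $\tilde R=R-\bar R$ and $\tilde R'=R'-\bar R$. We say that the coupling has \emph{overlap} $M=(q,q_1,q_2)$ if
\[
\E[s\cdot s']=q,\qquad \E[\tilde R\,s\cdot s']=\E[\tilde R'\,s\cdot s']=q_1,\qquad \E[\tilde R\tilde R'\,s\cdot s']=q_2 .
\]
We identify $M$ with the matrix $\left(\begin{smallmatrix}q&q_1\\q_1&q_2\end{smallmatrix}\right)$. Let $\mathcal I(M)$ be the infimum of the mutual information of $X$ and $X'$ over such couplings. For $|q|<1$ define
\[
\Phi(M)=-\frac m2\log(1-q^2)+\frac{2\zeta qq_1+qq_2-wq^2}{1-q^2}+\frac{(1+q^2)q_1^2}{2(1-q^2)^2}.
\]

We will use a second form of $\Phi$. For a coupling with overlap $M$ put
\begin{equation}\label{eq:resid}
c=\sqrt{1-q^2},\qquad v=\frac{s'-qs}c,\qquad \xi=\frac{X'-qX-q_1s}c,\qquad K=\E[\xi\cdot v].
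\end{equation}
Expanding gives $\E|v|^2=1$, $K=\bar R-2qq_1/c^2$, and
\[
\E|\xi|^2=\bar R^2+c^{-2}\big(w(1+q^2)-4\bar Rqq_1-2qq_2-q_1^2\big).
\]
It follows that
\begin{equation}\label{eq:Phi2}
\Phi(M)=-m\log c-\frac12\E|\xi|^2+\frac14(K-g)^2+\frac12\E R^2-\frac14(\bar R-g)^2 .
\end{equation}

\begin{proposition}\label{prop:opt}
For every $\epsilon\in(0,\Sigma_m)$ there are $c_0>0$ and a law $\nu$, with a continuous positive density on a compact interval of $(0,\infty)$, such that $S<1$, $\Sigma(\nu)>\Sigma_m-\epsilon/2$, and
\begin{equation}\label{eq:opt}
\Phi(M)-\mathcal I(M)\le-c_0|M|^2\qquad\text{whenever }|q|<1 .
\end{equation}
\end{proposition}

This is proved in Section~\ref{sec:opt}. We fix such a $\nu$ for the rest of the present section.

Let $\cT_n$ be the set of $\omega=(\sigma_i,R_i)_{i\le n}\in(\Sp\times\operatorname{supp}\nu)^n$ whose empirical measure is within $\delta_n$ of the law of $(s,R)$ in the quadratic Wasserstein distance. Here $\delta_n\to0$ so slowly that an i.i.d. sample lies in $\cT_n$ w.h.p. Let $\pi$ be the law of such a sample conditioned on $\cT_n$. The \emph{planted model} is
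\[
\omega\sim\pi,\qquad \lambda_i=R_i+g,\qquad J_1=B(\sigma,\Lambda\sigma)+U_\sigma J'U_\sigma,\qquad J_\beta=\sqrt\beta\,J_1+\sqrt{1-\beta}\,J'',
\]
where $J',J''\sim\G$ are independent of each other and of $\omega$, and $0<\beta<1$. Thus $\sigma$ is a critical point of $H_{J_1}$, and $\|J_1\|\le C$ w.h.p.

Given $r,\kappa>0$ and a sequence $\delta_n'\to0$, call a critical orbit of $H_J$ \emph{regular} if $(\sigma_i,\lambda_i-g)_{i\le n}\in\cT_n$ and
\begin{align}
H_J(\tau)-H_J(\sigma)&\ge\kappa n\dist(\sigma,\tau)^2\quad\text{whenever }\dist(\sigma,\tau)\le4r,\label{eq:growth}\\
n^{-1}\log\det\cH&\ge k\E\log R+g^2/2-\delta_n'.\label{eq:det}
\end{align}
By \eqref{eq:growth}, distinct regular orbits are at distance more than $4r$.

\begin{proposition}\label{prop:planted}
There are $r,\kappa$ and $\delta_n'$ such that w.h.p. the planted orbit is regular for $J_1$, and $H_{J_1}$ has at least $e^{n(\Sigma_m-\epsilon)}$ regular orbits. Moreover, if $\tau\in\Sp^n$ is generated from $J_1$ and independent randomness, then
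\begin{equation}\label{eq:hidden}
\pr\big(\sigma\text{ is regular and }\dist(\sigma,\tau)\le2r\big)\le e^{-n\Sigma(\nu)+o(n)}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:KL}
For all $\beta<1$ sufficiently close to $1$, $\KL(\operatorname{Law}(J_\beta)\,\|\,\G)=o(n)$.
\end{proposition}

These two propositions imply Theorem~\ref{thm:main}(a) as follows. Talagrand's inequality~\cite{Tal} states that any law $P$ on a Euclidean space can be coupled with the standard Gaussian measure $\G$ so that the mean squared distance is at most $2\KL(P\|\G)$. So we can couple $J\sim\G$ with the planted model so that $\E|J-J_\beta|^2=o(1)$.

Fix $r'\le r/2$ with $2mr'<\eta$. If $\beta$ is close enough to $1$, then w.h.p. $\|J-J_1\|\le\kappa r'^2/2$. For each regular orbit $\sigma$ of $J_1$ we then have
\[
H_J(\tau)-H_J(\sigma)\ge\kappa n\big(\dist(\sigma,\tau)^2-r'^2/2\big)\qquad\text{whenever }\dist(\sigma,\tau)\le4r .
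\]
So a minimizer $\hat\sigma$ of $H_J$ over $\{\tau:\dist(\sigma,\tau)\le r'\}$ lies in the interior of this set. It is an $\eta$-balanced local minimum of $H_J$, and different regular orbits give different minima. If $\dist(\hat\sigma,\tau)=r$, then $H_J(\tau)-H_J(\hat\sigma)\ge\kappa r^2n/8$. This proves (a).

\subsection{Stability of the planted minimum}

\begin{lemma}\label{lem:stable}
For suitable $r,\kappa$ and $\delta_n'$, the planted orbit is regular for $J_1$ w.h.p.
\end{lemma}

\begin{proof}
Fix $\omega\in\cT_n$. Let $\varrho=\dist(\sigma,\tau)\in(0,4r]$, and rotate $\tau$ so that $\Delta=\tau-\sigma$ has norm $\varrho\sqrt n$. Then $\sigma^T\Delta$ is symmetric. Write $\Delta=d+\sigma A$ with $d=U_\sigma\Delta$. We have $|A|\le C\varrho$, and $A$ is symmetric up to an error $o(|A|)$. Since $\Lambda-J_1=U_\sigma(\Lambda-J')U_\sigma$, identity \eqref{eq:quad} becomes
\begin{equation}\label{eq:quad2}
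H_{J_1}(\tau)-H_{J_1}(\sigma)=\tfrac12\tr\big(d^T(\Lambda-J')d\big).
\end{equation}

We first describe the possible matrices $d$. Since $|\tau_i|=1$,
\[
d_i\cdot\sigma_i=-\sigma_i\cdot A\sigma_i-|\Delta_i|^2/2 .
\]
At most $\varrho n$ sites have $|\Delta_i|^2>\varrho$. Over the remaining sites, $\sum|\Delta_i|^4\le\varrho^3n$. Over the same sites $\sum(\sigma_i\cdot A\sigma_i)^2\ge n|A|^2/C$ if $r$ is small, because the $\sigma_i$ are nearly uniformly distributed. Hence $|A|\le C(|d|/\sqrt n+\varrho^{3/2})$. Together with $\varrho\le|d|/\sqrt n+C|A|$, this gives $|d|\ge\varrho\sqrt n/C$ for small $r$.

Consequently $y=\sqrt n\,d/|d|$ belongs to the set $\mathcal V$ of matrices with $|y|^2=n$ for which the vector $(y_i\cdot\sigma_i)_i$ is a sum of three vectors:
\begin{itemize}
\item one of norm at most $C\sqrt n$ in a fixed subspace of dimension at most $m^2$;
\item one of norm at most $C\sqrt n$ with at most $4rn$ nonzero entries;
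\item one of norm at most $C\sqrt{rn}$.
\end{itemize}
The set of such sums has Gaussian width at most $Cn\sqrt{r\log(1/r)}+o(n)$.

We now use Gaussian comparison, as is done for TAP Hessians in~\cite{Cel}. Let $\Xi$ be an $n\times m$ standard Gaussian matrix and $A_y=(\frac mny^Ty)^{1/2}$. Compare the processes $\tr(y^TJ'y)$ and $2\tr(\Xi^TyA_y)$. Between $y$ and $y'$, the variance of the increment of the second exceeds that of the first by
\[
\frac{2n}m\Big(|A_y^2-A_{y'}^2|^2+2\Big|\frac mny^Ty'-A_yA_{y'}\Big|^2\Big)\ge0 .
\]
The Sudakov--Fernique inequality therefore gives
\begin{equation}\label{eq:SF}
\E\max_{y\in\mathcal V}\tr\big(y^T(J'-\Lambda)y\big)\le\E\max_{y\in\mathcal V}\sum_i\big(2y_i\cdot A_y\Xi_i-\lambda_i|y_i|^2\big).
\end{equation}
Since $S<1$, we can fix $0<a<\min\operatorname{supp}\nu$ with $k\E(R-a)^{-1}<g+a$. The sum in \eqref{eq:SF} is at most
\[
-(g+a)n+\sum_i\frac{|P_{\sigma_i}A_y\Xi_i|^2}{R_i-a}+2\sum_i(\sigma_i\cdot A_y\Xi_i)(\sigma_i\cdot y_i).
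\]
As $\tr A_y^2=m$, the middle term is $nk\E(R-a)^{-1}+o(n)$, uniformly in $y$, by the law of large numbers. Expand the last term in the entries of $A_y$. Its expected maximum is then at most a constant times the Gaussian width above.

For small $r$, the left side of \eqref{eq:SF} is thus at most $-n/C$. The maximum is an $O(\sqrt n)$-Lipschitz function of $J'$, so a bound of the same form holds w.h.p. With \eqref{eq:quad2} this proves \eqref{eq:growth}.

It follows that $2\kappa\preceq\cH\preceq C$ w.h.p. So Lemma~\ref{lem:dyson}(ii) applies, with $G=g'I$ for some scalar $g'$. Both $g$ and $g'$ are zeros of the strictly convex function $x\mapsto k\E(\lambda-x)^{-1}-x$ at which its slope is nonpositive. Hence $g'=g$. Now \eqref{eq:det} follows from $\mathcal D(gI)=k\E\log R+g^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planted}]
On $\cT_n$, the density of $\pi$ is $\exp(-n(\log|\Sp|+h(R))+o(n))$. By \eqref{eq:Bnorm},
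\begin{equation}\label{eq:Btyp}
n^{-1}\|B(\sigma,\Lambda\sigma)\|_*^2=\E R^2-\tfrac12(\bar R-g)^2+g^2+o(1).
\end{equation}
Also $h(X)=\log|\Sp|+h(R)+k\E\log R$. By \eqref{eq:det}, at a regular orbit $\mathfrak p\det\cH$ is therefore at least $e^{n\Sigma(\nu)-o(n)}$ times the density of $\pi$. Lemma~\ref{lem:KR} yields, for every invariant $F\ge0$,
\[
\E\big[F(\sigma,J_1)\mathbf 1_{\{\sigma\text{ regular}\}}\big]\le e^{-n\Sigma(\nu)+o(n)}\ \E_{\G}\sum_{\text{regular orbits}}F(\sigma,J).
\]
First let $F$ indicate that $J$ has fewer than $e^{n(\Sigma_m-\epsilon)}$ regular orbits. The right side tends to $0$, and with Lemma~\ref{lem:stable} this proves the first claim. Next let $F(\sigma,J)$ be the probability that the configuration $\tau$ generated from $J$ is within $2r$ of $\sigma$. Regular orbits are more than $4r$ apart, so the sum is at most $1$. This proves \eqref{eq:hidden}.
\end{proof}

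\subsection{Reduction to isotropic overlaps}
Fix $\beta<1$. Given $\omega$, the matrix $J_\beta$ has a density $L_\omega$ with respect to $\G$. With $B=B(\sigma,\Lambda\sigma)$,
\begin{equation}\label{eq:L}
\log L_\omega(J)=-\frac{\dim V_\sigma}2\log(1-\beta)+\frac12\|\Pi_\sigma J\|_*^2-\frac{\|\Pi_\sigma J-\sqrt\beta B\|_*^2}{2(1-\beta)}.
\end{equation}
Let $\phi=\phi(\omega)$ be the $n\times2m$ matrix with rows $(\sigma_i,(R_i-\bar R)\sigma_i)$. Its entries are bounded. In addition to $J_\beta$ we observe $Y_\gamma=\gamma\phi+W_\gamma$, where $W$ is an independent standard Brownian motion in $\R^{n\times2m}$. Put
\[
\cZ_\gamma=\int L_{\omega'}(J_\beta)\exp\Big(\langle Y_\gamma,\phi'\rangle-\frac\gamma2|\phi'|^2\Big)\pi(d\omega'),\qquad \phi'=\phi(\omega').
\]
After division by $\cZ_\gamma$, the measure under the integral is the posterior law of $\omega$ given $(J_\beta,Y_\gamma)$.

\begin{lemma}\label{lem:iso}
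Uniformly in $\gamma\le1$, $\E|\log\cZ_\gamma-\E\log\cZ_\gamma|=o(n)$. Furthermore, there are $\gamma_n\to0$ and deterministic positive semidefinite $2\times2$ matrices $M_n$ with the following property. If $\omega'$ is a sample from the posterior at $\gamma=\gamma_n$, then
\[
n^{-1}\phi^T\phi'-M_n\otimes I_m/m\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
\emph{Concentration of $\log\cZ_\gamma$.} Given $\omega$, the variable $\log\cZ_\gamma$ is a function of the standard Gaussians $J'$, $J''$ and $W_\gamma/\sqrt\gamma$. The matrices in \eqref{eq:L} have bounded rank. So the gradient has norm at most $C\sqrt n(1+\|J'\|+\|J''\|)$, and the conditional variance is $O(n)$.

The conditional mean does not change when the sites of $\omega$ are permuted. After a permutation, any two elements of $\cT_n$ are within Euclidean distance $2\delta_n\sqrt n$. Passing from one to the other with the same noise changes $J_\beta$ by $o(1)(1+\|J'\|)$ in operator norm, and $Y_\gamma$ by $o(\sqrt n)$. So the conditional mean changes by $o(n)$. This proves the first claim.

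\emph{Choice of $\gamma$.} Let $\bar\phi_\gamma$ and $\mathcal C_\gamma$ be the posterior mean and covariance of $\phi$. Let $a(\gamma)=n^{-1}\E|\bar\phi_\gamma|^2\le C$. We use the standard filtering equation $d\bar\phi_\gamma=\mathcal C_\gamma\,d\hat W_\gamma$, in which $\hat W_\gamma=Y_\gamma-\int_0^\gamma\bar\phi_t\,dt$ is a Brownian motion. It gives $a'(\gamma)=n^{-1}\E|\mathcal C_\gamma|^2$. Fix a small $\delta>0$. By averaging, there is $\gamma\in(0,\delta)$ with
\begin{equation}\label{eq:gamma}
a'(\gamma)\le C/\delta,\qquad a(\gamma+\delta^2)-a(\gamma)\le C\delta .
\end{equation}
Given the observations, $\omega$ and $\omega'$ are independent samples from the posterior. So, with $\bar Q=n^{-1}\bar\phi_\gamma^T\bar\phi_\gamma$,
\[
\E|n^{-1}\phi^T\phi'-\bar Q|^2\le Cn^{-1}\E\|\mathcal C_\gamma\|\le C(n\delta)^{-1/2}.
\]

\emph{Concentration of $\bar Q$.} Fix a unit vector $e\in\R^{2m}$, and observe in addition $Y'_t=(Y_{\gamma+t}-Y_\gamma)e$ for $t\le\delta^2$. Let $\hat\phi_t$ be the new posterior mean. Let $\cZ'_t$ be obtained by inserting the factor $\exp(\langle Y'_t,\phi'e\rangle-t|\phi'e|^2/2)$ into the integral defining $\cZ_\gamma$. By It\^o's formula,
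\[
\log\cZ'_{\delta^2}-\log\cZ_\gamma=\frac12\int_0^{\delta^2}|\hat\phi_te|^2dt+(\text{a centered variable of variance }O(n)).
\]
The first step applies equally to $\cZ'_{\delta^2}$. So the left side is within $o(n)$ of its mean in $L^1$.

The new observations are functions of $(Y_t)_{t\le\gamma+\delta^2}$. By orthogonality of martingale increments and \eqref{eq:gamma}, $\E|\hat\phi_t-\bar\phi_\gamma|^2\le C\delta n$. Dividing the last display by $n\delta^2/2$, we get
\[
\E\big|e^T\bar Qe-\E\,e^T\bar Qe\big|\le C\sqrt\delta+o(1).
\]
Finitely many vectors $e$ determine the symmetric matrix $\bar Q$. Letting $\delta\to0$ slowly, we obtain $\gamma_n\to0$ for which $n^{-1}\phi^T\phi'-\E\bar Q\to0$ in probability.

The whole model is invariant under a simultaneous orthogonal transformation of all spins. Hence the positive semidefinite matrix $\E\bar Q$ commutes with $I_2\otimes O$ for all $O\in O(m)$. It therefore has the form $M_n\otimes I_m/m$.
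\end{proof}

\subsection{Computing the second moment}

\begin{lemma}\label{lem:kernel}
Suppose that $\omega,\omega'\in\cT_n$ and $n^{-1}\phi^T\phi'\to M\otimes I_m/m$, where $|q|\le1-2r^2$. Then $n^{-1}\log\E_\G[L_\omega L_{\omega'}]$ converges to a limit $\Phi_\beta(M)$, and
\[
|\Phi_\beta(M)-\Phi(M)|\le C(1-\beta)|M|^2,
\]
where $C$ does not depend on $\beta$ or $M$.
\end{lemma}

\begin{proof}
Write $(\sigma,Y)$ and $(\sigma',Y')$ for the two pairs of the form $(\sigma,\Lambda\sigma)$, and $B,B'$ for the corresponding matrices. The Gaussian integral factorizes over the pairs of principal vectors of $V_\sigma$ and $V_{\sigma'}$. Consider a pair with cosine $\alpha$, along which $B$ and $B'$ have coordinates $x$ and $x'$. By the composition rule for Mehler kernels, its contribution to $\log\E_\G[L_\omega L_{\omega'}]$ is
\begin{equation}\label{eq:mehler}
-\frac12\log(1-\beta^2\alpha^2)+\frac{2\beta\alpha xx'-\beta^2\alpha^2(x^2+x'^2)}{2(1-\beta^2\alpha^2)}.
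\end{equation}
These formulas make sense for arbitrary pairs $(\sigma,Y)$ with $\sigma^TY$ symmetric and $Q(\sigma)$ near $I$.

The sum of the terms \eqref{eq:mehler} is expressed through $B$, $B'$ and the operator $\beta\Pi_\sigma\Pi_{\sigma'}$, which has rank $O(n)$ and norm at most $\beta$. After division by $n$ it is, for fixed $\beta$, a Lipschitz function of $(\sigma,Y,\sigma',Y')/\sqrt n$, uniformly in $n$. It is also invariant under $O(n)$. We may therefore assume that the normalized Gram matrix of $(\sigma,Y,\sigma',Y')$ equals its limit. This limit is the $4\times4$ Gram matrix of $(s,(R+g)s,s',(R'+g)s')$, for a coupling with overlap $M$, tensored with $I_m/m$.

Let $E$ be the span of the columns of $\sigma$ and $\sigma'$. There are three classes of principal pairs.
\begin{itemize}
\item The matrix block between $E$ and $E^\perp$ gives the cosine $q$, with multiplicity $m(n-2m)$.
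\item Among symmetric matrices on $E$, the orthogonal complements of $V_\sigma$ and $V_{\sigma'}$ have all cosines equal to $q^2$. This gives the cosine $q^2$, with bounded multiplicity.
\item The intersection $V_\sigma\cap V_{\sigma'}=\{\sigma A\sigma'^T+\sigma'A^T\sigma^T\}$ gives the cosine $1$, with bounded multiplicity. Here $x=x'$, because $Y^T\sigma'=\sigma^TY'$. So the second term of \eqref{eq:mehler} equals $\beta x^2/(1+\beta)$.
\end{itemize}
In each class, the sums of $xx'/n$ and of $(x^2+x'^2)/n$ are smooth functions of $M$ for $|q|<1$. So the limit $\Phi_\beta(M)$ exists, and it is smooth in $(\beta,M)$ up to and including $\beta=1$. It vanishes at $M=0$. It is even in $M$, since changing the sign of $(\sigma',Y')$ does not change $L_{\omega'}$. The same two properties hold for $\partial_\beta\Phi_\beta$, so $|\Phi_\beta-\Phi_1|\le C(1-\beta)|M|^2$.

It remains to identify $\Phi_1$. Let $B''$ be the symmetric matrix of least norm with $B''\sigma=Y$ and $B''\sigma'=Y'$. By \eqref{eq:mehler},
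\[
\Phi_1(M)=-m\log c+\frac1{2n}\big(\|B\|_*^2+\|B'\|_*^2-\|B''\|_*^2\big).
\]
The difference $B''-B$ is orthogonal to $B$, and it equals $B\big((\sigma'-q\sigma)/c,\ (Y'-qY-q_1\sigma)/c\big)$. In the notation \eqref{eq:resid}, the two arguments correspond to $v$ and $\xi+gv$. By \eqref{eq:Bnorm},
\[
n^{-1}\|B''-B\|_*^2=\E|\xi+gv|^2-\tfrac12(K+g)^2=\E|\xi|^2-\tfrac12(K-g)^2+g^2 .
\]
Comparing with \eqref{eq:Btyp} and \eqref{eq:Phi2} gives $\Phi_1=\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:KL}]
Choose $\beta$ with $C(1-\beta)\le c_0$, where $C$ is the constant in Lemma~\ref{lem:kernel}. Take $\gamma=\gamma_n$ and $M_n$ from Lemma~\ref{lem:iso}. It suffices to argue along subsequences on which $M_n\to M$. Note that $q\ge0$.

We claim that $q\le1-2r^2$. Suppose that $Y_\gamma$ is replaced by the pure noise $W_\gamma$, while $\omega'$ is still drawn by the same rule. Then $\sigma'$ is generated from $J_1$ and independent randomness, so \eqref{eq:hidden} applies. The likelihood ratio of the true experiment with respect to this one has second moment $\E e^{\gamma|\phi|^2}=e^{o(n)}$. By the Cauchy--Schwarz inequality and $\Sigma(\nu)>0$, w.h.p. $\dist(\sigma,\sigma')>2r$ in the true experiment. Since $\dist(\sigma,\sigma')^2\le2-2q+o(1)$ w.h.p., the claim follows.

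Let $\cZ^\circ$ be the part of the integral $\cZ_\gamma$ on which $|n^{-1}\phi^T\phi'-M\otimes I_m/m|\le\epsilon_n$, where $\epsilon_n\to0$ slowly. By Lemma~\ref{lem:iso}, $\cZ_\gamma\le2\cZ^\circ$ w.h.p. Integrating over the same set of pairs,
\[
\E\cZ^\circ=\iint\E_\G[L_\omega L_{\omega'}]\,e^{\gamma\langle\phi,\phi'\rangle}\pi(d\omega)\pi(d\omega').
\]
By Sanov's theorem this set has $\pi\otimes\pi$ measure at most $e^{-n\mathcal I(M)+o(n)}$. By Lemma~\ref{lem:kernel} the integrand is at most $e^{n\Phi_\beta(M)+o(n)}$ on it. So \eqref{eq:opt} gives $\E\cZ^\circ\le e^{o(n)}$.

Hence $\log\cZ_\gamma\le o(n)$ w.h.p., and Lemma~\ref{lem:iso} gives $\E\log\cZ_\gamma\le o(n)$. This expectation is the relative entropy of $(J_\beta,Y_\gamma)$ with respect to $\G\otimes\operatorname{Law}(W_\gamma)$. It is at least $\KL(\operatorname{Law}(J_\beta)\|\G)$.
\end{proof}

\section{Solving the optimization problem (\ref{eq:opt})}\label{sec:opt}

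Fix $e\in\Sp$. For $\theta\ge0$ and $A,B\in\R$ define
\[
\Theta(\theta,A,B)=(2\pi)^{-m/2}\int_{\R^m}\exp\Big(-\frac12|(R-\theta)s-Ae|^2-\frac12|\theta s-Be|^2-\frac{k\theta}R\Big)dX,
\]
where $X=Rs$ in polar coordinates. Note that $\Theta(\theta,0,0)=e^{\psi(\theta)}$. The function $\Theta$ is a weighted Gaussian area of an $m$-dimensional surface in $\R^{2m}$. The next lemma says that the best center is the origin. It resembles a result of Colding and Minicozzi on self-shrinkers~\cite{CM}, although the proof is different.

\begin{lemma}\label{lem:center}
We have $\log\Theta\le\Sigma_m$ everywhere. Outside any neighborhood of $(t_*,0,0)$, the supremum of $\log\Theta$ is strictly smaller than $\Sigma_m$.
\end{lemma}

\begin{proof}
We show that $\limsup\Theta\le1$ as the parameters leave all compact subsets of $(0,\infty)\times\R^2$, and that every critical point has $A=B=0$. By Lemma~\ref{lem:tstar} this is enough.

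\emph{Step 1: the boundary.} Let $y=(A,B)$, and suppose first that $y$ stays bounded. Then $\Theta\to0$ as $\theta\to\infty$. By dominated convergence, $\Theta-e^{-B^2/2}\to0$ as $\theta\to0$.

Now let $|y|\to\infty$, with $\theta$ arbitrary. Put $y_R=(R-\theta,\theta)$. The inequality $e^{-2x}\le1-2x+2x^2$ for $x\ge0$ gives $Re^{-\theta/R}\le|y_R|$. So
\[
\Theta\le(2\pi)^{-m/2}\int_0^\infty|y_R|^ke^{-(|y_R|^2+|y|^2)/2}\int_\Sp e^{(y_R\cdot y)(e\cdot s)}ds\,dR .
\]
Let $D_R=\min_\pm|y_R\pm y|$. The integrand in $R$ is at most $C(|y|+D_R)^ke^{-D_R^2/2}$, so the range $D_R>|y|^{1/2}$ contributes $o(1)$. On the remaining range, $|y_R|\sim|y|$ and $|y_R\cdot y|\sim|y|^2$. There Laplace's method on $\Sp$ shows that the integrand, including the constant in front, is $(1+o(1))(2\pi)^{-1/2}e^{-D_R^2/2}$.

For large $|y|$ the half-line $\{y_R:R>0\}$ cannot pass within $|y|^{1/2}$ of both $y$ and $-y$. Indeed, this would force $\theta\le|y|^{1/2}$, and then $|A|,|B|\le2|y|^{1/2}$. Hence $\Theta\le1+o(1)$.

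\emph{Step 2: identities at a critical point.} Substitute $R=\theta x$, $A=\theta a$, $B=\theta b$, $T=\theta^2$ and $u=e\cdot s$. Up to a constant factor, $\Theta$ is
\[
T^{m/2}\int_0^\infty\!\!\int_{-1}^1x^ke^{-k/x}(1-u^2)^{k/2-1}\exp\Big(-\frac T2\big[(x-1)^2+1+a^2+b^2\big]+z(x)u\Big)du\,dx,
\]
where $z(x)=T(a(x-1)+b)$. Let $\langle\cdot\rangle$ be the expectation under the probability measure proportional to the integrand. Stationarity in $a$, $b$ and $T$ reads
\begin{equation}\label{eq:stat}
a=\langle(x-1)u\rangle,\qquad b=\langle u\rangle,\qquad T\langle(x-1)^2+1\rangle=m+T(a^2+b^2).
\end{equation}
Let $p(x)=\langle1-u^2\mid x\rangle>0$. Integration by parts in $u$ and in $x$ gives
\[
k\langle u\mid x\rangle=z(x)p(x),\qquad \Big\langle\partial_xf+f\Big(\frac{k(x+1)}{x^2}-T(x-1)+Tau\Big)\Big\rangle=0
\]
for every polynomial $f(x,u)$. Take $f=x-1$, $f=1$ and $f=u$ in turn, and use \eqref{eq:stat}. This yields
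\begin{align}
k\langle x^{-2}\rangle&=T(1-b^2),\label{eq:W1}\\
k\langle(x+1)x^{-2}\rangle&=T\langle x-1\rangle-Tab,\label{eq:W2}\\
\big\langle p(x)\,(b(x+1)-a)\,x^{-2}\big\rangle&=0.\label{eq:W3}
\end{align}

\emph{Step 3: the identities force $a=b=0$.} If $b=0$, then \eqref{eq:W3} gives $a=0$. Otherwise we may assume $b>0$, by the symmetry $(a,b)\mapsto(-a,-b)$. Put $x_0=a/b-1$. Then \eqref{eq:W3} becomes
\begin{equation}\label{eq:zero}
\big\langle p(x)(x-x_0)x^{-2}\big\rangle=0 .
\end{equation}
In particular $x_0>0$, so $a>b>0$. We can write $z(x)=Ta(x-x_1)$ with $x_1=x_0/(1+x_0)$. Since $z$ is strictly increasing, so is $\langle u\mid x\rangle$. Hence $\Cov(x,u)=a-b\langle x-1\rangle>0$. Subtracting $a/b$ times \eqref{eq:W1} from \eqref{eq:W2} gives
\begin{equation}\label{eq:neg}
k\big\langle(x-x_0)x^{-2}\big\rangle=-\frac Tb\Cov(x,u)<0 .
\end{equation}

Suppose that $x_0\ge1$. The function $p$ is decreasing in $|x-x_1|$, because $\cosh(z'u)/\cosh(zu)$ increases in $|u|$ when $|z'|>|z|$. As $x_1\le x_0/2$, it follows that $(x-x_0)(p(x)-p(x_0))\le0$ for all $x>0$. So the left side of \eqref{eq:zero} is at most $p(x_0)\langle(x-x_0)x^{-2}\rangle$. This is negative by \eqref{eq:neg}, a contradiction.

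Suppose instead that $x_0<1$. Equation \eqref{eq:zero} says that $x_0$ is the mean of the law with density proportional to
\[
\big(x^{-1}e^{-1/x}\big)\cdot\big(xe^{-1/x}\big)^{k-1}\cdot e^{-T(x-1)^2/2}\cdot\int_{-1}^1(1-u^2)^{k/2}\cosh(z(x)u)\,du .
\]
For $0<\delta<1$, each of the four factors is at least as large at $x_0(1+\delta)$ as at $x_0(1-\delta)$. For the first factor this follows from
\[
\log\frac{1+\delta}{1-\delta}\le\frac{2\delta}{1-\delta^2}\le\frac{2\delta}{x_0(1-\delta^2)}.
\]
The second factor is nondecreasing. For the third and fourth we use $x_1<x_0<1$. The density is also positive beyond $2x_0$. So the mean is strictly larger than $x_0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Take $t_j>t_*$ with $t_j\to t_*$, and let $\nu^{(j)}$ be $\nu_{t_j,t_j}$ conditioned on $[1/L_j,L_j]$. Since $S(\nu_{t_j,t_j})<1$, we can let $L_j\to\infty$ so fast that $S(\nu^{(j)})<1$. The quantities $\bar R,w,g$ and $\Sigma(\nu^{(j)})$ converge to their values at $\nu_*$, and these laws have uniformly Gaussian tails. We prove \eqref{eq:opt} for $\nu=\nu^{(j)}$ with $j$ large. All constants below are uniform in large $j$. The overlaps with $\mathcal I(M)<\infty$ form a uniformly bounded set.

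\emph{Small $q$ and $q_1$.} Under the independent coupling, the random vector $(s\cdot s')(1,\tilde R,\tilde R',\tilde R\tilde R')$ is centered, with covariance $\operatorname{diag}(1,w,w,w^2)/m$. Its moment generating function is uniformly bounded near the origin. The Gibbs variational principle with linear test functions gives $\mathcal I(M)\ge|M|^2/C$ for all $M$. For small $M$ it gives
\[
\mathcal I(M)\ge\frac m2\Big(q^2+\frac{2q_1^2}w+\frac{q_2^2}{w^2}\Big)-C|M|^3 .
\]
Hence, for small $M$,
\[
\mathcal I(M)-\Phi(M)\ge wq^2-2\zeta qq_1+\Big(\frac mw-\frac12\Big)q_1^2-qq_2+\frac m{2w^2}q_2^2-C|M|^3 .
\]
By \eqref{eq:zeta}, $w_*<m$. The minimum of this quadratic form over $q_1$ and $q_2$ is
\[
q^2\,\frac{m-w+w^2/(4m)-\zeta^2}{m/w-1/2}.
\]
At $\nu_*$ the numerator equals $t_*^2+w_*^2/(4m)>0$, again by \eqref{eq:zeta}. So the form is uniformly positive definite for large $j$, and \eqref{eq:opt} holds in a fixed neighborhood of $M=0$.

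For $|q|\le1/2$ we also have $\Phi(M)\le C(|q|+|q_1|)$. Together with $\mathcal I(M)\ge|M|^2/C$, this extends \eqref{eq:opt} to the region $|q|+|q_1|\le\delta_0$, for a fixed $\delta_0>0$.

\emph{The remaining overlaps.} Consider a coupling with finite mutual information $I(X;X')$, $|q|<1$ and $|q|+|q_1|>\delta_0$. We use the notation \eqref{eq:resid}. Since $I(X;X')=h(X')-h(\xi\mid X)-m\log c$, formulas \eqref{eq:Sigmanu} and \eqref{eq:Phi2} give
\[
\Phi(M)-I(X;X')=F-\Sigma(\nu),\qquad F=h(\xi\mid X)-\frac m2\log2\pi-\frac12\E|\xi|^2+\frac14(K-g)^2 .
\]
As $\Sigma(\nu^{(j)})\to\Sigma_m$, it suffices to show that $F\le\Sigma_m-\delta_1$ for a fixed $\delta_1>0$. Put $b=|K-g|/2$.

Suppose first that $K<g$. The map $R's'\mapsto(R'+b)s'$ is injective, with Jacobian $(1+b/R')^k$. Therefore
\[
h(\xi\mid X)+k\E\log(1+b/R)=h(\xi+bv\mid X)\le\frac m2\log2\pi+\frac12\E|\xi|^2+bK+\frac{b^2}2 .
\]
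Using $K=g-2b$ and $\log(1+x)\ge x-x^2/2$, we get
\[
F\le bg-\frac{b^2}2-k\E\log(1+b/R)\le\frac{b^2}2(S-1)\le0 .
\]

Suppose now that $K\ge g$, so that $\frac14(K-g)^2=bK-bg-b^2$. Then
\[
F=h(\xi\mid X)-\frac m2\log2\pi-\E\Big[\frac12|\xi-bv|^2+\frac12|bv|^2+\frac{kb}{R'}\Big].
\]
Apply the Gibbs variational principle conditionally on $X$, with $X'/c$ as the variable of integration. With $\theta=b/c$ we obtain
\[
F\le\E\log\Theta\Big(\theta,\ \frac{qR+q_1}c-\theta q,\ \theta q\Big).
\]
Choose a constant $R_0$ with $\pr(R\le R_0)\ge1/2$ for all $j$. Suppose that $R\le R_0$ and that the argument of $\Theta$ is close to $(t_*,0,0)$. Then $q$ is small because $t_*>0$, and then $q_1$ is small too. So on the event $R\le R_0$, the condition $|q|+|q_1|>\delta_0$ keeps the argument outside a fixed neighborhood of $(t_*,0,0)$. Lemma~\ref{lem:center} now gives $F\le\Sigma_m-\delta_1$.
\end{proof}

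This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and further questions}\label{sec:open}

Our lower bound holds for the total number of local minima. The matching upper bound uses the condition $\E ss^T=I/m$, in \eqref{eq:up1} and \eqref{eq:up2}. We expect that unbalanced minima are less numerous than balanced ones.

\begin{OpenProblem}\label{op:one}
Show that $\cN_n\le e^{n(\Sigma_m+o(1))}$ w.h.p.
\end{OpenProblem}

Bray and Moore also counted the minima of a given energy. They predicted that these are uncorrelated above a critical energy $E_c$ and exhibit replica symmetry breaking below it, see~\cite{BM81,SYM}. The reduction in Section~\ref{sec:lower} applies to other laws $\nu$ with $S<1$ and $\Sigma(\nu)>0$. Our proof of \eqref{eq:opt}, however, uses the fact that $\Sigma(\nu)$ is close to $\Sigma_m$.

\begin{OpenProblem}
Determine the range of energies in which the typical and the mean number of local minima have the same exponent.
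\end{OpenProblem}

\end{document}
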